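\documentclass[11pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand*{\ALG}{\textsc{Balance}\xspace}
\newcommand*{\OPT}{\textsc{Opt}\xspace}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Smoothed Analysis of Max Flow Time\\ on a Machine with Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ jobs of various types arrive over time at one machine, that every change of type costs a constant setup time, and that the maximum flow time is to be minimized without knowing the processing times.
M\"acker, Malatyali, Meyer auf der Heide and Riechers proved that their algorithm \ALG has smoothed competitiveness $O(\sigma^{-2}\log^2 n)$ under multiplicative uniform or truncated normal noise with standard deviation $\sigma$.

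We give a short proof of this theorem.
It compares both \ALG and the optimum to a single quantity that does not refer to any schedule, and then applies one exponential moment estimate.
The proof treats both distributions at once and yields the stronger bound $O(\sigma^{-2}+\sigma^{-1}\sqrt{\log n})$.
\end{abstract}

\section{Introduction}
Think of a machine that serves a stream of jobs and has to be reconfigured, at a cost of $s$ time units, whenever the type of job changes.
Serving the jobs in order of arrival may waste much time on setups, while staying with one type for too long makes the other jobs wait.
The algorithm \ALG of M\"acker et al.\ \cite{mmmr} compromises by giving jobs of the current type a head start, which it enlarges when it observes large flow times.
For the maximum flow time, its competitiveness is $\Theta(\sqrt n)$ in the worst case.
The main theorem of \cite{mmmr} states that a random perturbation of the processing times reduces this to $O(\sigma^{-2}\log^2 n)$ in expectation.
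There $s$ is a constant, and the bound with $s$ made explicit is $O(s\sigma^{-2}\log^2 n)$.

In this paper, we prove this theorem by a simpler argument.
After fixing the model in Section~\ref{sec:model} and discussing earlier work in Section~\ref{sec:related}, we define in Section~\ref{sec:algo} the \emph{excess} of a set of consecutively released jobs.
A large flow time of \ALG forces some set to have large excess, whereas a small optimal flow time forces every set of moderate workload to have small excess.
A bad outcome thus requires a long sequence of blocks whose excesses are all small but have a non-negative sum.
In Section~\ref{sec:smoothed} we show that this is exponentially unlikely.
The result, Theorem~\ref{th:main}, is a smoothed competitiveness of
\[
O\bigl(\bar s\,\sigma^{-2}+\sigma^{-1}\sqrt{\bar s\log n}\bigr), \qquad \text{where } \bar s \coloneqq \max\{s,1\}.
\]
The only outside result we use is that convolution preserves log-concavity.

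\section{Model \& Notions}
\label{sec:model}
The model is that of \cite{mmmr}.
There are $n\geq 2$ jobs, numbered such that their release times satisfy $r_1\leq\dots\leq r_n$.
Job $j$ has a type $\tau_j$ and a processing time $\hat p_j>0$.
One machine processes the jobs without preemption, none before its release time.
It spends $s\geq 0$ time units on a setup before the first job and between any two successive jobs of different types.
A job that completes at time $c_j$ has flow time $F_j \coloneqq c_j-r_j$.
We write $F$ for the maximum flow time of \ALG and $F^*$ for that of an optimal offline schedule \OPT.
The initial setup does not begin before the first arrival, so that, as in \cite{mmmr},
\begin{equation}
\label{eq:trivial}
F^*\geq s \qquad\text{and}\qquad F^*\geq \hat p_j \quad\text{for all } j .
\end{equation}

\paragraph*{Quality Measure}
An adversary fixes release times, types and \emph{nominal} sizes $p_j\geq 1$.
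The processing times are then $\hat p_j=(1+X_j)p_j$, where the $X_j$ are drawn independently from a smoothing distribution on $(-1,1)$.
The \emph{smoothed competitiveness} is the supremum of $\mathbb{E}[F/F^*]$ over the adversary's choices, where both $F$ and $F^*$ refer to the perturbed instance.
For a set $J$ of jobs, $w(J)\coloneqq\sum_{j\in J}p_j$ is its nominal workload and $\hat w(J)\coloneqq\sum_{j\in J}\hat p_j$ is its actual workload.

\section{Related Work}
\label{sec:related}
The closest work is the paper of M\"acker et al.\ \cite{mmmr}; we refer to its statements by their numbers in the arXiv version.
Its smoothed analysis estimates setups by running an auxiliary sequencing procedure, classifies time intervals as dense or sparse, and attaches good and bad events to them.
It then distinguishes two cases according to the number of dense intervals.
In the harder case, an induction follows the flow time of \ALG through the runs of bad events.
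The probabilities come from Berry--Esseen estimates, one for each distribution.
The result is also treated in M\"acker's dissertation \cite{thesis}, whose text we have not consulted.
We know of no other proof.

We assume no result of \cite{mmmr}, but several of our ideas come from there.
These are the ordering property of \ALG (their Proposition~4.1), the study of a stretch of long-waiting jobs (Lemma~4.3), and the observation that in such a stretch, batches of equal type begin with jobs released far apart (Lemma~4.7).
The interval bound for \OPT (Proposition~4.5), the insight that \OPT needs much workload to save a setup (Lemma~4.8), and the use of upward fluctuations against \OPT (Lemma~5.4) are also theirs.
We add a setup count that is independent of any processing order, a weighting argument that relates it to \OPT, and a single estimate that replaces the classification of intervals, the case distinction and the induction.

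For known processing times, Divakaran and Saks \cite{saks} give an $O(1)$-competitive algorithm; the variant of \ALG with a fixed head start also goes back to them.
Smoothed competitiveness and the multiplicative smoothing model are due to Becchetti et al.\ \cite{becchetti}.
Our probabilistic tools are standard.
Lemma~\ref{le:density} is an inequality of Hensley \cite{hensley}, which we prove by the usual comparison with a two-sided exponential density (cf.\ \cite{gaxiola}), and Lemma~\ref{le:barrier} is an instance of Chernoff's method.

\section{The Algorithm and the Excess of a Segment}
\label{sec:algo}
In this section, the processing times are arbitrary and nothing is random.
Algorithm~\ref{alg:balance} restates \ALG.
We take $\alpha=13$ as in \cite{mmmr}, although any constant $\alpha\geq5$ works.

\begin{algorithm}[ht]
\begin{enumerate}[(1)]
\item Start with $\lambda=\alpha$.
\item Whenever the machine is free and a released job is waiting, select a waiting job $j$ that minimizes $\bar r_j$.
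Here $\bar r_j=r_j$ if the machine is set up for $\tau_j$, and $\bar r_j=r_j+\lambda$ otherwise.
Ties go to the current type.
Perform a setup if $j$ needs one, and process $j$.
\item When a job completes with flow time at least $\alpha\lambda$, multiply $\lambda$ by $\alpha$.
\end{enumerate}
\caption{\ALG \cite{mmmr}}
\label{alg:balance}
\end{algorithm}

\subsection{Basic Properties}
Let $d_j$ be the time at which \ALG selects $j$.
The selection rule limits how far a job can overtake older ones.

\begin{proposition}
\label{prop:order}
Let $i$ be selected before $j$, and let $\lambda$ have its value at time $d_i$.
Then $r_i\leq r_j+\lambda$.
If $i$ needs a setup, then $r_i\leq r_j$.
\end{proposition}
\begin{proof}
If $j$ is not yet released at time $d_i$, then $r_i\leq d_i<r_j$.
Otherwise $r_i\leq\bar r_i\leq\bar r_j\leq r_j+\lambda$, and $\bar r_i=r_i+\lambda$ if $i$ needs a setup.
\end{proof}

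A \emph{segment} is a set of jobs with consecutive numbers.
Its span, $\spn(J)$, is the difference between its largest and smallest release time, or $0$ if $J$ is empty.
For $\Gamma>0$, we call a set of jobs \emph{$\Gamma$-separated} if any two of its jobs of the same type are released more than $\Gamma$ apart.
Let $N_\Gamma(J)$ be the largest cardinality of a $\Gamma$-separated subset of $J$.
The \emph{excess} of $J$ is
\[
\Delta_\Gamma(J)\coloneqq \hat w(J)+s\,N_\Gamma(J)-\spn(J).
\]
Only the first term depends on the processing times.
If $J$ is cut into segments $B_1,B_2,\dots$, then their spans add up to at most $\spn(J)$, and a $\Gamma$-separated subset of $J$ meets each of them in a $\Gamma$-separated set.
Hence
\begin{equation}
\label{eq:subadd}
\Delta_\Gamma(J)\leq\sum_i\Delta_\Gamma(B_i).
\end{equation}

\subsection{Excess and Flow Time}
We first show that a large flow time of \ALG is witnessed by a segment of large excess.
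The reason is that, while waiting times are long, essentially all setups are made for the jobs of one separated set.

\begin{lemma}
\label{le:alg}
Let $\Gamma=\alpha^q\geq s^2$ for an integer $q\geq1$.
If $F\geq\alpha\Gamma$, then $\Delta_\Gamma(J)\geq\Gamma$ for some segment $J$.
\end{lemma}
\begin{proof}
Let $z$ be the first job in the schedule with $F_z\geq\alpha\Gamma$.
Until $z$ completes, we have $\lambda\leq\Gamma$.
Call a job $j$ \emph{late} if $d_j>r_j+\Gamma$.
The first job of the schedule is not late, and neither is a job that ends an idle period.
Let $a$ be the last job, up to and including $z$, that is not late, and let $S$ be the subschedule from $a$ to $z$.
The machine does not idle during $S$.
By Proposition~\ref{prop:order}, all jobs of $S$ belong to the segment $J$ of jobs released in $[r_a-\Gamma,\,r_z+\Gamma]$.
The duration of $S$ is
\begin{equation}
\label{eq:duration}
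c_z-d_a\geq(r_z+\alpha\Gamma)-(r_a+\Gamma)\geq\spn(J)+(\alpha-3)\Gamma .
\end{equation}

Next we count the setups in $S$.
As long as $\lambda<\Gamma$, a late job has flow time more than $\Gamma\geq\alpha\lambda$ and therefore increases $\lambda$.
So all but the first $q$ jobs of $S$ are late and are selected with $\lambda=\Gamma$.
Let $H$ consist of those among them that need a setup.
We claim that $H$ is $\Gamma$-separated.
Let $u,v\in H$ have the same type, with $u$ selected first, and suppose that $r_v\leq r_u+\Gamma$.
Let $x$ be the first job after $u$ of another type; it precedes $v$ because $v$ needs a setup.
At time $d_x$ the machine is set up for $\tau_v$, and $v$ is waiting because $u$ is late.
Proposition~\ref{prop:order} gives $r_u\leq r_x$, so
\[
\bar r_v=r_v\leq r_u+\Gamma\leq r_x+\Gamma=\bar r_x .
\]
Since ties go to the current type, \ALG would not have selected $x$.
This proves the claim.

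Thus $S$ contains at most $N_\Gamma(J)+q$ setups.
As $s\leq\sqrt\Gamma$ and $q\leq\sqrt{\alpha^q}=\sqrt\Gamma$, its duration is at most $\hat w(J)+sN_\Gamma(J)+\Gamma$.
Together with \eqref{eq:duration}, this gives $\Delta_\Gamma(J)\geq(\alpha-4)\Gamma\geq\Gamma$.
\end{proof}

We now turn to \OPT.
Between two jobs of a separated set, it must either perform a setup or let much time pass.
A suitable weighting of time covers both possibilities.

\begin{lemma}
\label{le:opt}
If $\Gamma\geq2F^*$, then every segment $J$ satisfies
$\Delta_\Gamma(J)\leq 2F^*+\frac{2s}{\Gamma}\,\hat w(J)$.
\end{lemma}
\begin{proof}
We may assume $J\neq\emptyset$.
Let $\eta\coloneqq2s/\Gamma$, which is at most $1$ by \eqref{eq:trivial}.
\OPT processes all of $J$ within a time window of length $\spn(J)+F^*$.
Give a unit of time in this window weight $\eta$ if \OPT spends it on processing jobs of $J$, and weight $1$ otherwise.
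The total weight is $\spn(J)+F^*-(1-\eta)\hat w(J)$.

Take a $\Gamma$-separated set of $N_\Gamma(J)$ jobs in $J$, and consider the $N_\Gamma(J)-1$ gaps between their successive completion times in \OPT.
A gap between jobs of different types contains a setup, so it has weight at least $s$.
A gap between jobs of the same type has length at least $\Gamma-F^*\geq\Gamma/2$, so it has weight at least $\eta\Gamma/2=s$.
Therefore
\[
s\,(N_\Gamma(J)-1)\leq\spn(J)+F^*-(1-\eta)\hat w(J).
\]
Rearranging and using $s\leq F^*$ proves the lemma.
\end{proof}

\section{Smoothed Competitive Analysis}
\label{sec:smoothed}
From now on, the $X_j$ have a common even, log-concave density that vanishes outside $(-1,1)$, and $\sigma\leq1$ denotes their standard deviation.
This includes both distributions of \cite{mmmr}, which have a parameter $0<\varepsilon<1$.
For the uniform distribution on $[-\varepsilon,\varepsilon]$ we have $\sigma=\varepsilon/\sqrt3$.
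The other one is the normal distribution with mean $0$ and standard deviation $\sigma_0=\varepsilon/\sqrt{2.64}$, truncated to $(-1,1)$.
The truncation keeps mass at least $0.68$, so the density is at most $0.6/\sigma_0$.
Hence $\Pr[|X_j|\geq\sigma_0/2]\geq0.4$ and $\sigma^2\geq\sigma_0^2/10$, and our bound also holds with $\sigma_0$ in place of $\sigma$.

We fix the adversary's instance and aim at a ratio of $O(R)$, where
\[
R\coloneqq4000\bigl(\bar s\,\sigma^{-2}+\sigma^{-1}\sqrt{\bar s\ln n}\bigr),\qquad \bar s=\max\{s,1\}.
\]
No attempt is made to optimize constants.

\subsection{Two Probabilistic Estimates}
The first estimate says that the perturbation spreads out the workload of any set of jobs.
We use the classical fact that the convolution of two log-concave densities on $\mathbb{R}$ is log-concave \cite{prekopa}; see also the survey \cite{saumard}.

\begin{lemma}
\label{le:density}
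For every fixed nonempty set $B$ of jobs, $\hat w(B)$ has a density bounded by $1/(\sigma\sqrt{w(B)})$.
\end{lemma}
\begin{proof}
The variable $\hat w(B)-w(B)=\sum_{j\in B}p_jX_j$ has an even, log-concave density $g$ with bounded support, whose maximum is thus $M\coloneqq g(0)$.
Its variance is $V=\sigma^2\sum_{j\in B}p_j^2\geq\sigma^2w(B)$.
The density $h(x)\coloneqq Me^{-2M|x|}$ has variance $1/(2M^2)$.
On $[0,\infty)$, the function $\ln(g/h)$ is concave, vanishes at $0$ and is eventually $-\infty$.
So there is an $x_0\geq0$ with $g\geq h$ for $|x|<x_0$ and $g\leq h$ for $|x|>x_0$.
Integrating $(x^2-x_0^2)(g(x)-h(x))\leq0$ gives $V\leq1/(2M^2)$, and hence $M\leq1/(\sigma\sqrt{w(B)})$.
\end{proof}

The second estimate says that widely spread variables which all stay small rarely have a non-negative sum.
Their means play no role.

\begin{lemma}
\label{le:barrier}
Let $Z_1,\dots,Z_m$ be independent with densities bounded by $M$, and let $K>0$.
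Then
\[
\Pr\Bigl[Z_i\leq K\text{ for all $i$, and }\sum_{i=1}^mZ_i\geq0\Bigr]\leq(eKM)^m .
\]
\end{lemma}
\begin{proof}
The indicator of the event is at most $\prod_ie^{Z_i/K}\mathbf{1}[Z_i\leq K]$.
The factors are independent, and each has expectation at most $M\int_{-\infty}^Ke^{x/K}\,\mathrm{d}x=eKM$.
\end{proof}

\subsection{Bad Events}
For a number $\Gamma\geq R$ and a segment $J$, let $\mathcal{E}(\Gamma,J)$ be the event that $F^*\leq\Gamma/R$ and $\Delta_\Gamma(J)\geq\Gamma$.
To bound its probability, we cut $J$ into blocks.
These are large enough for their workload to fluctuate by much more than $\Gamma/R$, and small enough for Lemma~\ref{le:opt} to bound their excess by $3\Gamma/R$.

\begin{lemma}
\label{le:bad}
We have $\Pr[\mathcal{E}(\Gamma,J)]\leq n^{-4}$, and the event is impossible if $\Gamma>n$.
\end{lemma}
\begin{proof}
Let $f\coloneqq\Gamma/R\geq1$ and $W\coloneqq(25f/\sigma)^2\geq f$.
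Go through $J$ in order and close a block as soon as its nominal workload reaches $W$.
This yields blocks $B_1,\dots,B_m$ and a possibly empty remainder $B_{m+1}$, none of which depends on the perturbation.
Put $Z_i\coloneqq\Delta_\Gamma(B_i)$.
Each $Z_i$ equals $\hat w(B_i)$ plus a constant.
So $Z_1,\dots,Z_m$ are independent, and by Lemma~\ref{le:density} their densities are at most $1/(\sigma\sqrt W)=1/(25f)$.

Suppose that $\mathcal{E}(\Gamma,J)$ occurs.
Without its last job, each $B_i$ has nominal workload below $W$ and hence actual workload below $2W$.
The last job takes time at most $F^*\leq f\leq W$, so $\hat w(B_i)\leq3W$ for all $i\leq m+1$.
Lemma~\ref{le:opt} and \eqref{eq:subadd} now give
\begin{equation}
\label{eq:blocks}
Z_i\leq2f+\frac{6sW}{\Gamma}=2f+\frac{3750\,s}{\sigma^2R}\,f\leq3f\quad(i\leq m+1),
\qquad\text{and}\qquad
\sum_{i=1}^mZ_i\geq\Gamma-3f\geq0 .
\end{equation}
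Applying Lemma~\ref{le:opt} to $J$ itself and using $2f\leq\Gamma/2$, we obtain $\Gamma^2\leq4\bar s\,\hat w(J)$.
Since $\hat w(J)\leq nf$, this implies $\Gamma\leq4\bar sn/R\leq n$.
Since $\hat w(J)\leq3W(m+1)$, it also implies
\[
m+1\geq\frac{\Gamma^2}{12\bar sW}=\frac{R^2\sigma^2}{7500\,\bar s}\geq1+4\ln n .
\]
Thus the event is impossible unless the non-random numbers $\Gamma$ and $m$ satisfy $\Gamma\leq n$ and $m\geq4\ln n$.
If they do, then \eqref{eq:blocks} and Lemma~\ref{le:barrier} with $K=3f$ bound its probability by $(3e/25)^m\leq e^{-m}\leq n^{-4}$.
\end{proof}

A union bound completes the analysis.

\begin{theorem}
\label{th:main}
Let $\hat p_j=(1+X_j)p_j$, where the $X_j$ are drawn independently from an even, log-concave density on $(-1,1)$ with standard deviation $\sigma$.
Then the smoothed competitiveness of \ALG is $O\bigl(\bar s\,\sigma^{-2}+\sigma^{-1}\sqrt{\bar s\log n}\bigr)$.
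In particular, for constant $s$ it is $O(\sigma^{-2}\log^2n)$ under both uniform and truncated normal smoothing.
\end{theorem}
\begin{proof}
Suppose that $F^*\geq1$ and $F\geq\alpha^2RF^*$.
Let $\Gamma=\alpha^q$ be the smallest power of $\alpha$ with $\Gamma\geq RF^*$.
Then $\Gamma\geq R$, $q\geq1$, $\Gamma\geq Rs\geq s^2$ and $F\geq\alpha\Gamma$.
By Lemma~\ref{le:alg}, the event $\mathcal{E}(\Gamma,J)$ occurs for some segment $J$.
There are at most $n$ powers of $\alpha$ in $[R,n]$ and at most $n^2$ nonempty segments, so by Lemma~\ref{le:bad} this has probability at most $1/n$.
Moreover, $F^*<1$ requires $X_j<0$ for all $j$, which has probability $2^{-n}$.
Hence
\[
\Pr[F\geq\alpha^2RF^*]\leq1/n+2^{-n}.
\]
Finally, \ALG never idles while a job is waiting, so $F\leq\sum_j(\hat p_j+s)\leq2nF^*$ always holds by \eqref{eq:trivial}.
We conclude that
\[
\mathbb{E}[F/F^*]\leq\alpha^2R+2n\,(1/n+2^{-n})\leq\alpha^2R+3. \qedhere
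\]
\end{proof}

For fixed $s$ and $\sigma$, Theorem~\ref{th:main} lowers the bound from $O(\log^2n)$ to $O(\sqrt{\log n})$.
The remaining term comes from needing logarithmically many blocks to afford the union bound.
M\"acker et al.\ ask whether the dependence on $n$ can be removed altogether, and the argument given here does not address that question.

\end{document}
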